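\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,fullpage}

\title{{\bf Symplectic leaves, a splitting theorem and the rationality of conformal weights for a quasi-lisse vertex operator (super)algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{{\it Proof.}\hspace{2ex}}
\newcommand{\epfv}{\hspace*{\fill}\rule{1ex}{1.4ex}\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{{\rm wt}\,}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\res}{{\rm Res}}
\newcommand{\F}{\mathcal{F}}
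\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\md}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
We prove that all conformal weights of a quasi-lisse vertex operator superalgebra $V$ are rational. More precisely, if $g$ is an automorphism of $V$ of finite order, then the conformal weight of every lower-bounded $g$-twisted $V$-module is a rational number. The algebra need not be simple or self-dual, and the weight spaces of the module may be infinite dimensional. The known arguments need a character and so do not apply to such modules. We complete $V$ at a general point of a symplectic leaf determined by the module, split off a $\beta\gamma$ system, and construct a module of finite rank for its commutant. The ranks are the coefficients of a solution of a modular linear differential equation, and this forces the weight to be rational. In particular, for a quasi-lisse vertex operator algebra, the conformal element of Zhu's algebra is annihilated by a polynomial with rational roots, and $\tau\mapsto\tau+1$ acts quasi-unipotently on the whole space of genus-one one-point functions. We also show that all highest weights of a quasi-lisse affine vertex operator algebra are rational.
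\end{abstract}

\section{Introduction}

One of the earliest general results on rational conformal field theories is arithmetic: their central charges and conformal weights are rational numbers \cite{AM}, \cite{Va}. For vertex operator algebras this was proved by Dong, Li and Mason \cite{DLM} under the assumptions of rationality and $C_2$-cofiniteness, and by Miyamoto \cite{Mi} under $C_2$-cofiniteness alone. The proofs follow Anderson and Moore \cite{AM}. The character of a module has integer coefficients and satisfies a modular linear differential equation, and these two properties are compatible only when the leading exponent is rational.

Arakawa and Kawasetsu \cite{AK} introduced the much larger class of quasi-lisse vertex algebras, whose associated varieties have finitely many symplectic leaves. It contains the simple affine vertex algebras at admissible levels and, conjecturally, the vertex algebras of all four-dimensional $N=2$ superconformal field theories \cite{BR}. The characters of ordinary modules still satisfy modular linear differential equations \cite{AK}. Rastelli and Rayhaun \cite{RR} deduced that the central charge is rational, and the same reasoning applies to the conformal weight of an ordinary module.

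However, a quasi-lisse vertex operator algebra usually has many lower-bounded modules with infinite-dimensional weight spaces. This happens already for $\mathfrak{sl}_2$ at level $-1/2$. The weights of these modules occur as exponents of genus-one correlation functions, so they cannot be ignored. But the modules have no characters, and the argument above cannot begin. As far as we know, the rationality of their weights has been available only when the simple modules have been classified, as in \cite{AdM} and \cite{Ar}. In this paper we prove it in general.

Here is a precise statement. Let $V$ be a quasi-lisse vertex operator superalgebra of central charge $c$, graded by nonnegative rational numbers, with $V_0=\C\one$. Let $g$ be an automorphism of finite order and $M$ a lower-bounded $g$-twisted $V$-module of conformal weight $\lambda$. We associate to $M$ a symplectic leaf in a fixed-point subvariety of the associated variety, of dimension $2d$ say, and nonnegative integers $m_n$ with $m_0\ne 0$. We show that
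$$q^{\lambda-c/24+d/12}\sum_n m_nq^n$$
satisfies a monic modular linear differential equation. It follows that $c$ and $\lambda$ are rational (Theorem \ref{main}).

The integers $m_n$ measure $M$ in the directions transverse to the leaf. Along the leaf, the zero modes generate a Weyl algebra, which has no nonzero trace, and this is the reason that $M$ has no character. To remove the Weyl algebra we prove that the completion of $V$ at a point of the leaf contains a $\beta\gamma$ system as a tensor factor. The obstructions are cocycles, and an explicit homotopy shows that they are coboundaries. Traces can then be taken for the commutant.

Several ingredients have predecessors. The splitting is an analogue of Weinstein's theorem \cite{We} and of its formal version \cite{Ka}, and the homotopy is that of the variational Poincar\'e lemma (see \cite{BDK}). Free fields of weight $1/2$ were factored out of graded algebras in \cite{GS}, and decompositions along the Higgs branch were proposed in \cite{BMR}. Dong, Gao, Ren and Zhu \cite{DGRZ} filter a vertex operator algebra at a point of its associated variety and use the filtration to study Zhu's algebra. Ours is a simpler variant of their filtration, in which every generator has degree $1/2$. The trace identities are those of Zhu \cite{Z} and \cite{DLM}. As in \cite{AK}, finiteness comes from a theorem of Etingof and Schedler \cite{ES}.

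The paper is arranged as follows. Section 2 contains the definitions and the facts on Poisson algebras, twisted modules and elliptic functions that we use. In Section 3 we construct the splitting. In Section 4 we construct the module of finite rank. The differential equation and the main theorem are proved in Section 5. Section 6 gives the applications to Zhu's algebra, genus-one functions and affine vertex operator algebras.

\section{Quasi-lisse algebras, twisted modules and elliptic functions}

We begin with the class of algebras to be studied.

\begin{defn}
{\rm A {\it vertex operator superalgebra} in this paper is a vertex superalgebra $V$ over $\C$ with an even conformal vector $\omega$, of central charge $c$, such that $V=\coprod_{w\in\Q_{\ge0}}V_w$ is graded by the eigenvalues of $L(0)$ and $V_0=\C\one$. No relation between parity and weight is assumed. Write $Y(a,z)=\sum a_nz^{-n-1}$ and $T=L(-1)$. Let $C_2(V)$ be the span of all $a_{-2}b$, and let $R=V/C_2(V)$ with product $a_{-1}b$ and Poisson bracket $a_0b$. The {\it associated variety} $X$ is the set of algebra homomorphisms $R\to\C$. We call $V$ {\it quasi-lisse} if $R$ is finitely generated and $X$ has finitely many symplectic leaves.}
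\end{defn}

The last condition says that $X$ is a finite disjoint union of smooth locally closed subvarieties whose tangent spaces are spanned by Hamiltonian vectors. Every closed Poisson subset is then a union of leaves. Homogeneous lifts of generators of $R$ strongly generate $V$. Throughout the paper $V$ is quasi-lisse and $g$ is an automorphism of finite order fixing $\omega$.

Let $a$ be homogeneous in weight and parity, with $ga=e^{-2\pi i\rho}a$. On a $g$-twisted module it has modes $a_n$ for $n\in\rho+\Z$. The {\it type} of $a$ is the pair $(\alpha,\epsilon)$, where $\alpha=\rho-\wt a\in\Q/\Z$, and $\epsilon$ is $1$ for even $a$ and $-1$ for odd $a$. Types grade $V$ by a finite abelian group, and all the products $a_nb$ respect this grading. The type $(0,1)$ is called {\it neutral}.

\begin{defn}
{\rm A $\Z_2$-graded $g$-twisted $V$-module $M$ is {\it lower bounded of conformal weight $\lambda\in\C$} if, for some positive integer $N$, we have $M=\coprod_{n\in\frac1N\N}M(n)$, where $M(0)\ne0$ and $L(0)=\lambda+n$ on $M(n)$. The dimensions of the $M(n)$ are arbitrary.}
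\end{defn}

We take $N$ even and a common denominator of all weights of $V$ and all the $\rho$.

Let $R_g$ be the quotient of $R$ by the ideal generated by the non-neutral elements. It is also the quotient of the neutral part of $R$ by a Poisson ideal, so it is a Poisson algebra. Its variety $X_g\subset X$ is the fixed-point set of a Poisson automorphism of finite order. The fixed points in a leaf of $X$ form a smooth variety. By averaging, its tangent spaces are spanned by Hamiltonian vectors of invariant functions. Thus $X_g$ has finitely many leaves.

We use the following theorem of \cite{ES}: {\it if $A$ is a finitely generated Poisson algebra whose variety has finitely many leaves, then $\dim A/\{A,A\}<\infty$.}

Suppose that $I=(y_1,\dots,y_{2d})$ is an ideal of a Poisson algebra $A$ and that the matrix $(\{y_i,y_j\})$ is invertible. Every class in $A/I$ has a representative $u$ with $\{u,I\}\subset I$. The brackets of such representatives define the {\it Dirac bracket} on $A/I$, a Poisson bracket that depends only on $I$.

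\begin{lemma}\label{dirac}
Let $y_1,\dots,y_{2d}\in R_g$ and $\Delta=\det(\{y_i,y_j\})$. Give $A=R_g[\Delta^{-1}]/(y_1,\dots,y_{2d})$ the Dirac bracket. Then $\dim A/\{A,A\}<\infty$.
\end{lemma}
\pf
Where $\Delta\neq0$, the differentials of the $y_i$ are independent on each leaf of $X_g$. So the common zeros of the $y_i$ in a leaf form a smooth variety. Its tangent vectors are the Hamiltonian vectors annihilating the $y_i$, and these are the Hamiltonian vectors of the Dirac bracket. Hence the variety of $A$ has finitely many leaves, and \cite{ES} applies.
\epfv

Next we recall the modes on a cylinder. For a Laurent series $\varphi(z)$, put
$$a(\varphi)b=\res_z\,\varphi(z)Y(a,z)b.$$
Note that $(Ta)(\varphi)=-a(\varphi')$. There is an invertible operator $U$ on $V$, built from the $L(j)$ with $j>0$, such that $U\one=\one$, $U\omega=\omega-\frac{c}{24}\one$, $UT=(T+L(0))U$ and
$$UY(a,z)b=Y(e^{zL(0)}Ua,e^z-1)Ub.$$
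See \cite{Z}, \cite{H} or Lemma 2.2 of \cite{DGRZ}. The proof uses only the Virasoro commutator formula, so parity and denominators of weights play no role.

For $a$ of type $(\alpha,\epsilon)$ and $k\in\alpha+\Z$, let $a\md{k}$ be the component of $Y_M(Ua,1)$ mapping $M(n)$ to $M(n-k)$. For other $k$ put $a\md{k}=0$. Choose the representative $0<\alpha\le1$ and set $f_\alpha(z)=e^{\alpha z}/(e^z-1)$. Then
\begin{gather}
\one\md{k}=\delta_{k,0},\qquad (Ta)\md{k}=-k\,a\md{k},\qquad \omega\md{0}=L(0)-\tfrac{c}{24},\label{r1}\\
a\md{k}b\md{l}\mp b\md{l}a\md{k}=(a(e^{kz})b)\md{k+l}\qquad(k\in\alpha+\Z),\label{r2}\\
\sum_{k\le0}a\md{k}b\md{l-k}\pm\sum_{k>0}b\md{l-k}a\md{k}=(a(f_\alpha)b)\md{l}.\label{r3}
\end{gather}
The lower signs are taken when $a$ and $b$ are both odd. Formulas (\ref{r2}) and (\ref{r3}) are the twisted Jacobi identity with the kernels $(1+x)^{\wt a-1+k}$ and $(1+x)^{\wt a-1+\alpha}x^{-1}$, after the substitution $x=e^z-1$.

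Let $q=e^{2\pi i\tau}$ and let $\M=\coprod_k\M_k$ be the ring of modular forms for $\Gamma(N)$. Put
$$G_{2j}=-\frac{B_{2j}}{(2j)!}+\frac{2}{(2j-1)!}\sum_{n\ge1}\sigma_{2j-1}(n)q^n,\qquad
\zeta=\frac1z-\sum_{j\ge2}G_{2j}z^{2j-1},\qquad \wp=-\zeta'.$$
The ring $\M$ is a finite module over $\C[G_4,G_6]$. The Serre derivation $\vartheta$ of $\M$ is given on $\M_k$ by $\vartheta=q\partial_q+kG_2$. For each type define
\begin{equation}\label{P}
P_{\alpha,\epsilon}(z)=f_\alpha(z)-\sum_{k\le0}\frac{e^{kz}}{1-\epsilon q^k}-\sum_{k>0}\frac{\epsilon q^ke^{kz}}{1-\epsilon q^k},
\end{equation}
where $k\in\alpha+\Z$ and the term $k=0$ is omitted for the neutral type. The following facts are classical; see \cite{Z} and Section 4 of \cite{DLM}. These functions continue meromorphically in $z$, with only simple poles, at the points of $2\pi i(\Z+\Z\tau)$. The residue at $0$ is $1$. For a non-neutral type, translation by $2\pi i$ and $2\pi i\tau$ multiplies $P_{\alpha,\epsilon}$ by $e^{2\pi i\alpha}$ and $\epsilon$, and the coefficient of $z^{j}$ lies in $\M_{j+1}$. For the neutral type the function is
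$$P=\zeta+\tfrac12-G_2z,\qquad P(z+2\pi i)=P(z),\qquad P(z+2\pi i\tau)=P(z)-1.$$

For a non-neutral type, let $\E_{\alpha,\epsilon}$ be the $\M$-span of $P_{\alpha,\epsilon}$ and its derivatives in $z$. For the neutral type, let it be the $\M$-span of $1$, $\wp$ and the derivatives of $\wp$. We let $\vartheta$ act on Laurent series coefficientwise.

\begin{lemma}\label{elliptic}
The space $\E_{\alpha,\epsilon}$ is stable under multiplication by $\wp$ and its derivatives, and under $\vartheta-\zeta\partial_z$.
\end{lemma}
\pf
Call a function $\varphi(z,\tau)$ admissible of weight $m$ if it has multipliers $e^{2\pi i\alpha}$ and $\epsilon$, has poles only at the lattice points, and has its coefficient of $z^j$ in $\M_{j+m}$ for all $j$. The space $\E_{\alpha,\epsilon}$ is the span of the admissible functions. Indeed, we can remove the pole of an admissible function by subtracting an element of $\E_{\alpha,\epsilon}$; in the neutral case the residue is zero. What remains is bounded, hence constant in $z$, and it is zero for a non-neutral type. The first assertion follows.

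If $\varphi$ is admissible of weight $m$, then
$$\vartheta\varphi-\zeta\varphi'=q\partial_q\varphi-(P-\tfrac12)\varphi'+mG_2\varphi .$$
The left-hand side has modular coefficients of the required weights. Differentiating $\varphi(z+2\pi i\tau,\tau)=\epsilon\varphi(z,\tau)$ in $\tau$ and using $P(z+2\pi i\tau)=P(z)-1$, we see that the right-hand side has the same multipliers as $\varphi$. So it is admissible of weight $m+2$.
\epfv

Write $D^j=(q\partial_q+(2j-2)G_2)\cdots(q\partial_q+2G_2)\,q\partial_q$. The next lemma is due to Anderson and Moore \cite{AM}. We include the proof.

\begin{lemma}\label{AM}
Let $\chi=q^\nu\sum_{n\in\N}m_nq^n$ with $\nu\in\C$, $m_n\in\Q$ and $m_0\ne0$. Suppose that
\begin{equation}\label{mlde}
D^r\chi+\sum_{j<r}h_jD^j\chi=0,
\end{equation}
where $h_j\in\C[G_4,G_6]$ has weight $2(r-j)$. Then $\nu\in\Q$.
\end{lemma}
\pf
The equation has a regular singular point at $q=0$ and no other singular point in $|q|<1$. So $\chi$ converges on the upper half-plane, where the solutions form a finite-dimensional space stable under $SL_2(\Z)$.

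Suppose that $\nu\notin\Q$. Choose a field automorphism $\sigma$ of $\C$ with $\theta=\sigma(\nu)-\nu\ne0$. The $G_{2j}$ have rational coefficients. Applying $\sigma$ to the recursion for the $m_n$, we see that $q^\theta\chi$ solves another equation of the form (\ref{mlde}). The two solution spaces generate a field of meromorphic functions which has finite transcendence degree and is stable under $SL_2(\Z)$. It contains $e^{2\pi i\theta\tau}$, and therefore $\exp(-2\pi i\theta/(\tau+k))$ for all $k\in\Z$. But these functions are algebraically independent, since exponentials of rational functions with pairwise nonconstant differences are linearly independent. This is a contradiction.
\epfv

\section{A splitting constructed from a point of the associated variety}

In this section we fix $p\in X_g$, regarded also as a linear function on $V$. We complete $V$ at $p$ and split off a $\beta\gamma$ system.

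A {\it word} of length $r$ is a vector $a^1_{-n_1}\cdots a^r_{-n_r}\one$ with $a^i\in\ker p$ and $n_i\ge1$. Its {\it degree} is $\sum_i(n_i-\frac12)$. For $s\in\frac12\Z$, let $\F^s$ be the span of the words of degree at least $s$. Let $\F^s_r$ be the span of those of length at most $r$. Then $\F^s=V$ for $s\le0$ and $\F^{1/2}=\ker p$. Each $\F^s$ is graded by type. It has finite codimension, because $V$ is spanned by words in finitely many elements of $\ker p$.

\begin{lemma}\label{filt}
For $a\in\ker p$ and $j\ge0$ we have $a_j\F^s_r\subset\F^{s-j-1/2}_r$. For all $n\in\Z$ we have $(\F^s)_n\F^{s'}\subset\F^{s+s'-n-1}$. In particular, $T\F^s\subset\F^{s+1}$.
\end{lemma}
\pf
We prove the first assertion by induction on $r$, using
$$a_jb_{-n}u=\pm\, b_{-n}a_ju+\sum_{i\ge0}\binom ji(a_ib)_{j-n-i}u.$$
Decompose $a_ib$ according to $V=\C\one\oplus\ker p$. By the definition of words and the induction hypothesis, the part in $\ker p$ gives terms of more than the required degree. The scalar part contributes a multiple of $u$ only when $n-j-1=-i\le0$, and then $u$ has the required degree. The second assertion follows by induction on the length of the first word from the iterate formula
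\begin{equation}\label{iterate}
(a_mb)_nv=\sum_{j\ge0}(-1)^j\binom mj\big(a_{m-j}b_{n+j}v\mp(-1)^mb_{m+n-j}a_jv\big).
\end{equation}
\epfv

Let $\widehat V=\varprojlim V/\F^s$. It is linearly compact, that is, an inverse limit of finite-dimensional spaces. We shall often use that continuous linear maps between such spaces have closed images. By Lemma \ref{filt}, $T$ and all the products extend continuously to $\widehat V$.

For $a,b\in\widehat V$, infinitely many $a_nb$ with $n\geq 0$ may be nonzero. Nevertheless the skew-symmetry, commutator and iterate formulas hold in $\widehat V$. Indeed, whenever one of their sums is infinite, its $j$-th term lies in $\F^{j-C}$, with $C$ independent of the vectors.

The image of $\F^s$ in $R$ is the $2s$-th power of the maximal ideal of $p$. So we have a surjection $\pi:\widehat V\to\widehat R$ onto the completion of $R$ at $p$. Its kernel is the closure of $C_2(V)$.

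Let $2d$ be the rank of the bracket of $R_g$ at $p$, and let $\Omega$ be the standard symplectic matrix of size $2d$. Choose neutral $y_1,\dots,y_{2d}\in\ker p$ with $p((y_i)_0y_j)=\Omega_{ij}$.

\begin{thm}\label{darboux}
There are neutral $x_1,\dots,x_{2d}\in\widehat V$ such that
\begin{equation}\label{bg}
(x_i)_nx_j=\delta_{n,0}\,\Omega_{ij}\one\qquad(n\ge0),
\end{equation}
and such that the $\pi(x_i)$ generate the same ideal of $\widehat R$ as the $\pi(y_i)$.
\end{thm}
\pf
We improve $x_i=y_i$ step by step. Let $\xi^j=\sum_lx_l(\Omega^{-1})_{lj}$. Suppose that for some $k\ge\frac12$,
$$r_{ij,n}=(x_i)_nx_j-\delta_{n,0}\Omega_{ij}\one\in\F^{k-n}\qquad(n\ge0).$$
This holds initially with $k=\frac12$.

Consider the graded vertex superalgebra $G=\coprod_s\F^s/\F^{s+1/2}$. In it the classes of the $x_i$, which we denote by the same letters, satisfy (\ref{bg}). So $[(x_i)_m,\xi^j_{-n-1}]=\delta_{ij}\delta_{mn}$ on $G$ for $m,n\geq0$. The operators $(x_i)_m$ with $m\geq0$ lower degrees. Hence $G$ is a Fock space tensored with a multiplicity space, and
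$$\nn=\sum_{i}\sum_{n\ge0}\xi^i_{-n-1}(x_i)_n$$
is diagonalizable with eigenvalues in $\N$. It commutes with $T$, and $[\nn,(x_i)_m]=-(x_i)_m$ for $m\ge0$.

Let $\rho_{ij,n}\in G$ be the class of $r_{ij,n}$ in degree $k-n$. Put $\rho_{ij}(u)=\sum_n\rho_{ij,n}u^n/n!$, which is a polynomial, and write $[a_ub]=\sum_{n\ge0}a_nb\,u^n/n!$. Taking leading terms in the skew-symmetry and commutator formulas, we get $\rho_{lj}(v)=-\rho_{jl}(-v-T)$ and
\begin{equation}\label{cocycle}
[x_{i\,u}\,\rho_{lj}(v)]-[x_{l\,v}\,\rho_{ij}(u)]=-[x_{j\,w}\,\rho_{il}(u)]\big|_{w=-u-v-T}.
\end{equation}
In these substitutions $T$ acts on the coefficients.

For $F(u)=\sum F_nu^n/n!\in G[u]$, define $K^iF=\sum_n\xi^i_{-n-1}F_n$. Then
$$K^i((u+T)F)=TK^iF,\qquad \sum_iK^i[x_{i\,u}\,a]=\nn a,\qquad
[x_{l\,v}\,K^iF]=\delta_{il}F(v)+K^i[x_{l\,v}\,F].$$
Put $\sigma_j=\sum_iK^i\rho_{ij}$. Apply $K^i$ in the variable $u$ to (\ref{cocycle}) and sum over $i$. This gives
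$$\nn\rho_{lj}(v)-[x_{l\,v}\,\sigma_j]+\rho_{lj}(v)=[\sigma_{l\,v}\,x_j]+\rho_{jl}(-v-T),$$
that is, $(\nn+2)\rho_{lj}(v)=[x_{l\,v}\,\sigma_j]+[\sigma_{l\,v}\,x_j]$. So the elements
$$\eta_j=-(\nn+1)^{-1}\sigma_j=-\sum_{i,n}\xi^i_{-n-1}(\nn+2)^{-1}\rho_{ij,n}$$
satisfy $[x_{l\,v}\,\eta_j]+[\eta_{l\,v}\,x_j]=-\rho_{lj}(v)$.

Choose neutral lifts $r'_{ij,n}\in\F^{k-n}$ of the finitely many nonzero $(\nn+2)^{-1}\rho_{ij,n}$. Replace $x_j$ by $x_j-\sum_{i,n}\xi^i_{-n-1}r'_{ij,n}$. The correction lies in $\F^{k+1/2}$, so the terms quadratic in it lie in $\F^{2k-n}$. Hence the new errors lie in $\F^{k+1/2-n}$.

The process converges in $\widehat V$, and the limit satisfies (\ref{bg}). Each step multiplies the vector $(\pi(x_j))$ by a matrix congruent to the identity modulo the $2k$-th power of the maximal ideal. The product of these matrices converges and is invertible. This proves the assertion about ideals.
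\epfv

From now on the $x_i$ are as in Theorem \ref{darboux}, and $\xi^j$ and $\nn$ are defined on $\widehat V$ by the same formulas. Let
$$W=\{a\in\widehat V\mid (x_i)_na=0\mbox{ for all $i$ and all $n\ge0$}\}.$$
The modes of elements of $W$ commute with those of the $x_i$. The space $W$ is closed, and it is stable under $T$ and all the products.

For a multi-index $I$, let $C^I$ be the corresponding monomial in the operators $\xi^i_{-n-1}$, $n\geq 0$. Let $\partial^I$ be the same monomial in the $(x_i)_n$. The series
$$\Pi=\sum_I\frac{(-1)^{|I|}}{I!}C^I\partial^I$$
converges uniformly, since the image of $C^I$ tends to $0$. The canonical commutation relations give $(x_i)_n\Pi=0=\Pi\xi^i_{-n-1}$ for $n\ge0$, and $\sum_IC^I\Pi\partial^I/I!=1$. Thus $\widehat V=\prod_IC^IW$, the operator $\nn$ acts on $C^IW$ as $|I|$, and $\Pi$ is the projection onto $W$. It commutes with $T$ and with the modes of elements of $W$.

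The vector $\omega_S=\frac12\sum_i(T\xi^i)_{-1}x_i$ is the usual conformal vector of the $\beta\gamma$ system. For it, each $x_i$ is primary of weight $\frac12$.

\begin{prop}\label{e}
There are neutral $e,u\in W$ and $b\in\widehat V$ such that
$$\omega=\omega_S+e+Tb,\qquad e_0=T\mbox{ on }W,\qquad e_1e=2e+Tu.$$
\end{prop}
\pf
Let $v=\omega-\omega_S$. Then $v_0x_i=0$. By skew-symmetry this says $\sum_n(-T)^n(x_i)_nv/n!=0$. Modulo the closed subspace $T\widehat V$ we have $\xi^i_{-n-1}a\equiv\xi^i_{-1}(-T)^na/n!$. Hence $\nn v\in T\widehat V$. Since $T$ commutes with $\nn$, every component of $v$ on which $\nn$ is nonzero lies in $T\widehat V$. Taking $e=\Pi v$ proves the first formula. The second follows because $(Tb)_0=0$ and $(\omega_S)_0W=0$.

Each of $(Tb)_1\omega=-b_0\omega$, $\omega_1Tb$ and $(Tb)_1Tb$ lies in $T\widehat V$. For the first two this uses $\omega_0=T$. So $\omega_1\omega=2\omega$ gives
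$$2\omega_S+e_1e=(\omega_S+e)_1(\omega_S+e)\equiv2\omega_S+2e\pmod{T\widehat V}.$$
Applying $\Pi$, we obtain the last formula. We may replace $b$ and $u$ by their neutral components.
\epfv

\begin{prop}\label{finite}
Let $J$ be the closed span in $W$ of the vectors $a_{-1}b$ with $a$ of non-neutral type and the vectors $a_0b$ and $a_{-2}b$ with $a$ neutral, where $a,b\in W$. Then $\dim W/J<\infty$.
\end{prop}
\pf
Let $J_0$ be the closed span of all $a_{-2}b$ with $a,b\in W$. Since $a_{-2}=(Ta)_{-1}$, we have $J_0\subset J$.

We claim that $\Pi(a_{-m}b)\in J_0$ for $a,b\in\widehat V$ and $m\ge2$. By continuity we may take $a\in C^IW$, and we use induction on $|I|$. If $a\in W$, then $\Pi(a_{-m}b)=a_{-m}\Pi b\in J_0$. If $a=\xi^i_{-n-1}a'$, expand $a_{-m}b$ by (\ref{iterate}). The terms beginning with a negative mode of $\xi^i$ are annihilated by $\Pi$. The others have the form $a'_{-m'}b'$ with $m'>m$. This proves the claim.

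The map $W\to\widehat R/(\pi(x_1),\dots,\pi(x_{2d}))$ is onto, because $\widehat V=\prod C^IW$. An element of its kernel lies in $\sum_i\xi^i_{-1}\widehat V+\ker\pi$, and applying $\Pi$ shows that it lies in $J_0$. So this map identifies $W/J_0$ with its target.

Now divide by the ideal generated by the non-neutral elements. By Theorem \ref{darboux}, the result is the completion at $p$ of the algebra $A$ in Lemma \ref{dirac}. For neutral $a\in W$, the element $\pi(a)$ Poisson commutes with all the $\pi(x_i)$. Therefore $a_0b$ induces the Dirac bracket. It follows that $A/\{A,A\}$ has dense image in $W/J$, and Lemma \ref{dirac} completes the proof.
\epfv

\section{A module of finite rank constructed from a lower-bounded module}

In this section $M$ is a lower-bounded $g$-twisted module of conformal weight $\lambda$. We choose a point $p$ adapted to $M$ and construct spaces of finite rank on which the modes of $W$ act.

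Let $H\subset{\rm Hom}(M(0),M)$ be spanned by the restrictions to $M(0)$ of the products $a^1\md{k_1}\cdots a^r\md{k_r}$, $r\geq0$. Let $H(n)$ consist of the elements of $H$ with image in $M(n)$. The modes act on $H$ by composition and satisfy (\ref{r1})--(\ref{r3}). Moreover $\omega\md0=\lambda-\frac{c}{24}+n$ on $H(n)$. The space $B=H(0)$ is a nonzero algebra. It acts on each $H(n)$ from the right, commuting with the modes.

For $s\in\frac1N\N$, let $F_sH$ be spanned by the products above with $\sum\wt a^i\le s$. Then $F_sH\cdot F_{s'}B\subset F_{s+s'}H$.

\begin{lemma}\label{gr}
The map $a\mapsto a\md0$ induces a surjective algebra homomorphism $R\to\gr B$. It annihilates the types with $\alpha\neq0$ and preserves the brackets of neutral elements. Each $\gr H(n)$ is a finitely generated $\gr B$-module. On it, $a\md0$ acts as right multiplication by the image of $a$, up to sign if $a$ is odd.
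\end{lemma}
\pf
Regard $a\md k$ as an operator of degree $\wt a$ on $\gr H$. By (\ref{r2}) these operators supercommute. Those with $k>0$ annihilate the identity element of $B$, so they are zero. By (\ref{r1}) the operators attached to $Ta$ are zero. By (\ref{r3}) we have $(a_{-1}b)\md l=\sum_ka\md kb\md{l-k}$ on $\gr H$.

So $\gr H(n)$ is spanned by monomials in the modes with $k\le0$ of the strong generators, applied to the identity. Only finitely many monomials in the modes with $k<0$ can occur for a given $n$. The assertions follow from these facts and (\ref{r2}).
\epfv

By Lemma \ref{gr}, the homomorphisms $\gr B\to\C$ form a nonempty closed Poisson subset $Z$ of $X_g$. Take a leaf of largest dimension in $Z$, and a point $p$ of it near which $Z$ coincides with that leaf. We apply Section 3 to this point. The leaf has dimension $2d$ and the $y_i$ are local coordinates on it. Therefore
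\begin{equation}\label{artin}
\dim\ (\gr B)^{\wedge}_p/(y_1,\dots,y_{2d})<\infty .
\end{equation}

Let $t$ be a variable and $\hbar=t^N$. Form the Rees modules $\mathbf H(n)=\coprod_s\hbar^sF_sH(n)$ and the Rees algebra $\mathbf B=\mathbf H(0)$. Then $\mathbf H(n)/t\mathbf H(n)=\gr H(n)$, the algebra $\mathbf B$ is Noetherian, and $\mathbf H(n)$ is a finitely generated right $\mathbf B$-module. Let $\m\subset\mathbf B$ be the inverse image of the maximal ideal of $p$. For real $r$, write $\m^r=\m^{\lceil r\rceil}$ if $r>0$ and $\m^r=\mathbf B$ otherwise.

Put $a[k]=\hbar^{\wt a}a\md k$ for $a$ of homogeneous weight, and extend linearly. These operators act on $\coprod_n\mathbf H(n)$. They satisfy $(Ta)[k]=-\hbar k\,a[k]$. They also satisfy (\ref{r2}) and (\ref{r3}), with each kernel $\varphi(z)$ replaced by $\hbar\varphi(\hbar z)$. Thus $a_jb$ always appears with a factor $\hbar^{j+1}$. We call these the {\it scaled identities}.

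\begin{lemma}\label{cont}
If $v\in\F^s$, then $v[n-n']\mathbf H(n)\subset\mathbf H(n')\,\m^{s-N(n+n')/2}$.
\end{lemma}
\pf
We use induction on the length of a word $v$. The case $v=\one$ is clear. Let $v=a'_{-1}u$, where $a'=T^{m-1}a$, the vector $a\in\ker p$ has a fixed type, and $u$ is a shorter word of degree $s'$. We may take $s=s'+m-\frac12$. Put $l=n-n'$. By the scaled identity (\ref{r3}), $v[l]$ is a linear combination of operators of three kinds.

The first kind is $\hbar^{j+1}(a'_ju)[l]$ with $j\ge0$. Here $a'_j$ is zero or a multiple of $a_{j-m+1}$ with $j\ge m-1$. By Lemma \ref{filt}, $a'_ju$ is a combination of words no longer than $u$ and of degree at least $s-j-1$. The induction hypothesis and $\hbar\in\m$ give the estimate.

The second kind is $\hbar^{m-1}a[k]u[l-k]$ with $k<0$, or $\hbar^{m-1}u[l-k]a[k]$ with $k>0$. Here the level of the target or of the source of $u[l-k]$ is lowered by at least $1/N$. So the induction hypothesis gains the missing $\frac12$.

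The third kind is $a[0]u[l]$, which occurs only for $m=1$. By Lemma \ref{gr}, $a[0]\mathbf H(n')\subset\mathbf H(n')\m$. Since the modes commute with the right action, this gains a full power of $\m$.
\epfv

Let $\widehat H(n)$ be the $\m$-adic completion of $\mathbf H(n)$ and let $\widehat B=\widehat H(0)$. These spaces are linearly compact, and $\widehat H(n)/t\widehat H(n)$ is the completion of $\gr H(n)$ at $p$. By Lemma \ref{cont}, the operators $v[k]$ are defined on $\coprod_n\widehat H(n)$ for all $v\in\widehat V$, and they depend continuously on $v$. The scaled identities remain valid by continuity, since their sums over $j$ converge $\hbar$-adically.

The nonzero algebra $\widehat B$ has no $t$-torsion. To see this, take the ideal generated by $t$ and lifts of finitely many even generators of the maximal ideal of $p$, omitting the odd generators. It defines the $\m$-adic topology, since the odd generators square to zero modulo $t$. Its generators form a centralizing sequence. Such an ideal in a Noetherian ring has the Artin--Rees property (Section 4.2 of \cite{MR}). So for each $r$ we have $t\mathbf B\cap\m^k\subset t\m^r$ for large $k$, and the claim follows.

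Write $x_1,\dots,x_{2d}$ as $\beta_1,\dots,\beta_d,\gamma_1,\dots,\gamma_d$, with $(\beta_i)_0\gamma_j=\delta_{ij}\one$. Let $\hat\beta_i=\beta_i[0]1$ and $\hat\gamma_i=\gamma_i[0]1$ in $\widehat B$. Define
$$E(n)=\widehat H(n)\Big/\Big(\sum_{i,\,k>0}x_i[-k]\widehat H(n-k)+\sum_i\gamma_i[0]\widehat H(n)+\sum_i\widehat H(n)\hat\beta_i\Big).$$
The sums are finite, so the subspace is closed. The modes of elements of $W$ commute with the $x_i[k]$ and with the right action. Hence they act on the $\Z_2$-graded space $\coprod_nE(n)$ and satisfy the scaled identities there.

\begin{thm}\label{E}
Each $E(n)$ is a finitely generated $\C[[t]]$-module, and its rank $m_n$ is positive for $n=0$. On $E(n)$ we have
$$e[0]=\hbar^2(\nu+n),\qquad\mbox{where }\ \nu=\lambda-\frac c{24}+\frac d{12}.$$
\end{thm}
\pf
On $\widehat H(n)/t\widehat H(n)$, the operator $\gamma_i[0]$ and right multiplication by $\hat\beta_i$ act as multiplication by $\pi(\gamma_i)$ and $\pi(\beta_i)$. By Theorem \ref{darboux}, Lemma \ref{gr} and (\ref{artin}), the space $E(n)/tE(n)$ is finite dimensional. Since $E(n)$ is complete and $t^rE(n)$ tends to $0$, it is finitely generated over $\C[[t]]$, and its topology is the $t$-adic one.

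We have $E(0)=\widehat B/(\sum\hat\gamma_i\widehat B+\sum\widehat B\hat\beta_i)$. Also $[\hat\beta_i,\hat\gamma_j]=\hbar\delta_{ij}$, and the other commutators among these elements vanish. By (\ref{r2}), commutators with $\hat\beta_i$ and $\hat\gamma_i$ are divisible by $\hbar$. As $\widehat B$ has no $t$-torsion, we obtain commuting derivations
$$\partial_i=\hbar^{-1}{\rm ad}\,\hat\beta_i,\qquad \partial'_i=-\hbar^{-1}{\rm ad}\,\hat\gamma_i,$$
with $\partial_i\hat\gamma_j=\partial'_i\hat\beta_j=\delta_{ij}$ and $\partial_i\hat\beta_j=\partial'_i\hat\gamma_j=0$. The series
$$a\mapsto\sum_{I,I'\in\N^d}\frac{(-1)^{|I|+|I'|}}{I!\,I'!}\,\hat\gamma^I\,(\partial^I\partial'^{I'}a)\,\hat\beta^{I'}$$
converges $\m$-adically. It defines a $\C[[t]]$-linear map $\widehat B\to\widehat B$ which annihilates $\hat\gamma_i\widehat B$ and $\widehat B\hat\beta_i$ and fixes $1$. So the class of $1$ in $E(0)$ is not torsion, and $m_0>0$.

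Finally, apply the scaled identity (\ref{r3}) with $a=T\xi^i$, $b=x_i$ and $l=0$, and sum over $i$. The term $k=0$ vanishes. Every other term on the left begins with a mode of negative index, so it has zero image in $E(n)$. On the right, use
$$\hbar f_1(\hbar z)=\frac1z+\frac\hbar2+\frac{\hbar^2z}{12}+\cdots$$
and $(T\xi^i)_jx_i=\delta_{j,1}\one$ for $j\geq0$. The right-hand side becomes $2\omega_S[0]+2d\,\hbar^2/12$. Thus $\omega_S[0]=-d\hbar^2/12$ on $E(n)$. Since $(Tb)[0]=0$, the formula for $e[0]$ follows from Proposition \ref{e}.
\epfv

\section{The main theorem}

In this section we show that the ranks $m_n$ are the coefficients of a solution of a modular linear differential equation, and we deduce the main theorem.

For a degree-preserving operator $A$ on $\coprod_n E(n)$, let $\tr(A)=\sum_nq^{\nu+n}{\rm tr}\,A|_{E(n)}$, where the trace is taken on $E(n)$ modulo torsion. It is the ordinary trace, not the supertrace. For $v\in W$ put
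$$S(v)=\tr(v[0])\in q^\nu\C[[t]][[q^{1/N}]].$$
Each coefficient of $S(v)$ is continuous in $v$. Also $S(v)=0$ for $v$ of non-neutral type. The series
$$\chi=S(\one)=q^\nu\sum_nm_nq^n$$
does not involve $t$.

Let $\Lambda=\prod_k\M_k$ and $W_\Lambda=\prod_kW\otimes\M_k$, with the product topology. Extend $S$ to $W_\Lambda$ by $S(v\otimes h)=\hbar^kh(q)S(v)$ for $h\in\M_k$. The operators $a(\zeta)$ and $a(\varphi)$, for $a\in W$ and $\varphi\in\E_{\alpha,\epsilon}$, are defined on $W_\Lambda$, because the weight of the coefficient of $z^j$ tends to infinity with $j$.

Let $\OO$ be the closed $\Lambda$-submodule generated by all $a(\varphi)b$ with $a,b\in W$, $a$ of type $(\alpha,\epsilon)$ and $\varphi\in\E_{\alpha,\epsilon}$. Define operators on $W_\Lambda$ by
$$\delta=e(\zeta)+\vartheta,\qquad \dd=e_1+k\quad\mbox{on }W\otimes\M_k.$$

\begin{prop}\label{ward}
We have $S(\OO)=0$. For $v\in W_\Lambda$,
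\begin{equation}\label{ode}
\hbar^2q\partial_qS(v)=S(\delta v)-\hbar^2G_2S(\dd v).
\end{equation}
\end{prop}
\pf
Let $a\in W$ have type $(\alpha,\epsilon)$. We may assume that $b\in W$ has type $(-\alpha,\epsilon)$, since otherwise all the traces below vanish. For $k\in\alpha+\Z$, cyclicity gives $\tr(b[-k]a[k])=q^k\tr(a[k]b[-k])$. So the scaled identity (\ref{r2}) gives
\begin{equation}\label{cyc}
(1-\epsilon q^k)\tr(a[k]b[-k])=\sum_{j\ge0}\frac{\hbar^{j+1}k^j}{j!}S(a_jb).
\end{equation}
Take the trace of the scaled identity (\ref{r3}) with $l=0$. Substitute (\ref{cyc}) for every $k$ with $1-\epsilon q^k\ne0$, and compare with (\ref{P}). For non-neutral $a$ the result is $S(a(P_{\alpha,\epsilon})b)=0$. For neutral $a$, the case $k=0$ of (\ref{cyc}) gives $S(a_0b)=0$, and the result is
\begin{equation}\label{two}
\tr(a[0]b[0])=S(a(\zeta)b)-\hbar^2G_2S(a_1b).
\end{equation}

Replacing $a$ by $Ta$ in (\ref{two}) gives $S(a(\wp)b)=0$. Replacing $a$ repeatedly by $Ta$ gives the same vanishing for the derivatives of $P_{\alpha,\epsilon}$ and $\wp$. Hence $S(\OO)=0$. By Theorem \ref{E}, the case $a=e$ of (\ref{two}) is (\ref{ode}) for $v=b\in W$. The general case follows from $q\partial_q=\vartheta-kG_2$ on $\M_k$.
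\epfv

We have not shown that $e$ is a Virasoro vector. The next lemma supplies what we need in place of this.

\begin{lemma}\label{comm}
We have $\delta\OO\subset\OO$ and $(\dd\delta-\delta\dd-2\delta)W_\Lambda\subset\OO$.
\end{lemma}
\pf
Let $a$ have type $(\alpha,\epsilon)$ and let $\varphi\in\E_{\alpha,\epsilon}$. The commutator formula and $e_0a=Ta$ give
$$[\delta,a(\varphi)]=a(\vartheta\varphi-\zeta\varphi')+a(\wp\varphi)+\sum_{j\ge1}\frac1{j!}(e_ja)(\zeta^{(j)}\varphi).$$
The sum converges, since for a fixed modular weight its $j$-th term has image in $\F^{j-C}$ for a constant $C$. By Lemma \ref{elliptic}, all the kernels on the right lie in $\E_{\alpha,\epsilon}$. Moreover $\delta$ is continuous and $[\delta,h]=\vartheta h$ for $h\in\Lambda$. This proves the first assertion.

By Proposition \ref{e},
$$[e_1,e_n]=(Te)_{n+1}+(e_1e)_n=(1-n)e_n+(Tu)_n.$$
The coefficient of $z^n$ in $\zeta$ has weight $n+1$, and $\vartheta$ raises weights by $2$. Hence $[\dd,\delta]=2\delta+(Tu)(\zeta)=2\delta+u(\wp)$.
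\epfv

\begin{thm}\label{MLDE}
The series $\chi$ satisfies an equation of the form {\rm (\ref{mlde})}.
\end{thm}
\pf
The terms of modular weight zero of the elements of $\OO$ include the subspace $J$ of Proposition \ref{finite}. So the linearly compact $\Lambda$-module $W_\Lambda/\OO$ is finite dimensional modulo the forms of positive weight. By successive approximation it is finitely generated over $\Lambda$. Hence it is finitely generated over the Noetherian ring $\C[[G_4,G_6]]$.

Let $v_j=\delta^j\one$. We have $\dd\one=0$, so Lemma \ref{comm} gives $\dd v_j\equiv2jv_j$ modulo $\OO$ by induction on $j$. Proposition \ref{ward} now gives
$$S(v_{j+1})=\hbar^2(q\partial_q+2jG_2)S(v_j),\qquad\mbox{so that}\qquad S(v_j)=\hbar^{2j}D^j\chi .$$
The submodules generated by $v_0,\dots,v_j$ stabilize. So for some $r$ there are $\tilde h_j\in\C[[G_4,G_6]]$ with $v_r+\sum_{j<r}\tilde h_jv_j\in\OO$. Apply $S$ and take the coefficient of $\hbar^{2r}$. Since $\chi$ does not involve $t$, we obtain (\ref{mlde}), where $h_j$ is the component of $\tilde h_j$ of weight $2(r-j)$.
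\epfv

We can now prove the main result.

\begin{thm}\label{main}
Let $V$ be a quasi-lisse vertex operator superalgebra and $g$ an automorphism of $V$ of finite order. Then the central charge of $V$ and the conformal weight of every lower-bounded $g$-twisted $V$-module are rational.
\end{thm}
\pf
The coefficients of (\ref{mlde}) involve only integral powers of $q$. So by Theorem \ref{MLDE}, the part $q^\nu\sum_{n\in\N}m_nq^n$ of $\chi$ is also a solution. We have $m_0\ne0$ by Theorem \ref{E}. Lemma \ref{AM} gives $\nu\in\Q$, and hence $\lambda-c/24\in\Q$. The case $g=1$, $M=V$, $\lambda=0$ shows that $c\in\Q$. It follows that $\lambda\in\Q$ in general.
\epfv

\begin{rema}
{\rm Neither hypothesis can be omitted. The Heisenberg vertex operator algebra is not quasi-lisse and has modules of every complex conformal weight. A lattice vertex operator algebra has twisted modules of irrational weight for suitable inner automorphisms of infinite order.}
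\end{rema}

\section{Applications to Zhu's algebra, genus-one functions and highest weights}

In this section $V$ is a quasi-lisse vertex operator algebra in the usual sense, so it is purely even and $\N$-graded. Let $A(V)=V/O(V)$ be Zhu's algebra \cite{Z}, and let $[\omega]$ be the class of $\omega$, which is central.

\begin{cor}\label{zhu}
The element $[\omega]$ is annihilated by a nonzero polynomial all of whose roots are rational.
\end{cor}
\pf
Suppose that $[\omega]-\lambda$ is not invertible. Then there is a simple $A(V)$-module on which $[\omega]$ acts as $\lambda$. By Zhu's theorem it is the lowest weight space of a lower-bounded $V$-module. So $\lambda\in\Q$ by Theorem \ref{main}.

The inverses $([\omega]-\lambda)^{-1}$ therefore exist for uncountably many $\lambda$. They are linearly dependent, because $A(V)$ has countable dimension. Clearing denominators shows that $[\omega]$ is algebraic. For a root $\lambda$ of its minimal polynomial, $[\omega]-\lambda$ is not invertible, so $\lambda$ is rational.
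\epfv

Following \cite{Z}, a {\it genus-one one-point function} is a linear map $S$ from $V$ to the holomorphic functions on the upper half-plane, extended linearly over $\C[G_4,G_6]$, such that
$$S(a_0b)=0,\qquad S(a(\wp)b)=0,\qquad q\partial_qS(v)=S(\omega(\zeta)v)-G_2S(L(0)v).$$
Since $R/\{R,R\}$ is finite dimensional, all values of $S$ are $\C[G_4,G_6]$-linear combinations of its values on a fixed finite set of vectors \cite{AK}. These values satisfy a linear differential system with a regular singular point at $q=0$. So the one-point functions form a finite-dimensional space. It need not be spanned by traces on ordinary modules.

\begin{cor}
All eigenvalues of $\tau\mapsto\tau+1$ on the space of genus-one one-point functions are roots of unity.
\end{cor}
\pf
Let $S$ be an eigenvector. By the preceding paragraph, there is $\nu\in\C$ such that
$$S(v)=q^\nu(\ell(v)+O(q))\qquad(v\in V)$$
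for a nonzero linear function $\ell$. The eigenvalue is $e^{2\pi i\nu}$. At $q=0$ we have $\zeta+\frac12-G_2z=f_1$ and $\wp+G_2=-f_1'$. Hence $\ell(a(f_1')b)=0$ and $\ell(\omega(f_1)v)=\nu\ell(v)$.

The operator $U$ maps the span of the vectors $a(f_1')b$ onto $O(V)$, and it maps $a(f_1)b$ to Zhu's product of $Ua$ and $Ub$ (\cite{H}; Lemma 2.2 of \cite{DGRZ}). Thus $\ell\circ U^{-1}$ is a nonzero linear function on $A(V)$ which vanishes on $([\omega]-\frac c{24}-\nu)A(V)$. By Corollary \ref{zhu} and Theorem \ref{main}, $\nu$ is rational.
\epfv

The last application uses the twisted case of Theorem \ref{main}. It requires no classification of modules, and the level need not be admissible.

\begin{cor}
Let $\mathfrak g$ be a finite-dimensional simple Lie algebra, and let $V$ be a quasi-lisse quotient of the universal affine vertex operator algebra of $\mathfrak g$ at a noncritical level $k$. If a highest weight module of the affine Lie algebra is a $V$-module, then its highest weight $\mu$ takes rational values on all coroots of $\mathfrak g$.
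\end{cor}
\pf
Let $M$ be the module and $\lambda$ its conformal weight. Let $h$ be an antidominant element of the coroot lattice. Let $s\ge0$ be rational and so small that $s|\alpha(h)|<1$ for every root $\alpha$ of $\mathfrak g$.

Li's construction \cite{L}, applied to $sh$, makes $M$ a twisted module for an inner automorphism of finite order. The new operator $L(0)$ is $L(0)+sh_0+s^2k(h,h)/2$. Each lowering Chevalley generator of the affine Lie algebra raises its eigenvalues by a nonnegative rational number. So the twisted module is lower bounded, of conformal weight
$$\lambda+s\mu(h)+s^2k(h,h)/2.$$
By Theorem \ref{main}, this polynomial in $s$ takes rational values at all small rational $s\geq0$. Hence $\mu(h)\in\Q$. The antidominant elements span the coroot lattice over $\Q$, and the result follows.
\epfv

\begin{thebibliography}{DGRZ}

\bibitem[AdM]{AdM} D. Adamovi\'c and A. Milas, Vertex operator algebras associated to modular invariant representations for $A_1^{(1)}$, {\it Math. Res. Lett.} {\bf 2} (1995), 563--575.

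\bibitem[AM]{AM} G. Anderson and G. Moore, Rationality in conformal field theory, {\it Comm. Math. Phys.} {\bf 117} (1988), 441--450.

\bibitem[Ar]{Ar} T. Arakawa, Rationality of admissible affine vertex algebras in the category $\mathcal O$, {\it Duke Math. J.} {\bf 165} (2016), 67--93.

\bibitem[AK]{AK} T. Arakawa and K. Kawasetsu, Quasi-lisse vertex algebras and modular linear differential equations, in: {\it Lie Groups, Geometry, and Representation Theory}, Progr. Math. 326, Birkh\"auser, 2018, 41--57.

\bibitem[BDK]{BDK} A. Barakat, A. De Sole and V. Kac, Poisson vertex algebras in the theory of Hamiltonian equations, {\it Japan. J. Math.} {\bf 4} (2009), 141--252.

\bibitem[BMR]{BMR} C. Beem, C. Meneghelli and L. Rastelli, Free field realizations from the Higgs branch, arXiv:1903.07624.

\bibitem[BR]{BR} C. Beem and L. Rastelli, Vertex operator algebras, Higgs branches, and modular differential equations, {\it J. High Energy Phys.} {\bf 08} (2018), 114.

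\bibitem[DGRZ]{DGRZ} C. Dong, X. Gao, L. Ren and Y. Zhu, Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras, arXiv:2612.50767.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in orbifold theory and generalized moonshine, {\it Comm. Math. Phys.} {\bf 214} (2000), 1--56.

\bibitem[ES]{ES} P. Etingof and T. Schedler, Poisson traces and $D$-modules on Poisson varieties (with an appendix by I. Losev), {\it Geom. Funct. Anal.} {\bf 20} (2010), 958--987.

\bibitem[GS]{GS} P. Goddard and A. Schwimmer, Factoring out free fermions and superconformal algebras, {\it Phys. Lett. B} {\bf 214} (1988), 209--214.

\bibitem[H]{H} Y.-Z. Huang, Differential equations, duality and modular invariance, {\it Commun. Contemp. Math.} {\bf 7} (2005), 649--706.

\bibitem[Ka]{Ka} D. Kaledin, Symplectic singularities from the Poisson point of view, {\it J. Reine Angew. Math.} {\bf 600} (2006), 135--156.

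\bibitem[L]{L} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, {\it Contemp. Math.} {\bf 193} (1996), 203--236.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, {\it Noncommutative Noetherian Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem[Mi]{Mi} M. Miyamoto, Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness, {\it Duke Math. J.} {\bf 122} (2004), 51--91.

\bibitem[RR]{RR} L. Rastelli and B. C. Rayhaun, Rationality in four dimensions, {\it Phys. Rev. D} {\bf 109} (2024), 105018.

\bibitem[Va]{Va} C. Vafa, Toward classification of conformal theories, {\it Phys. Lett. B} {\bf 206} (1988), 421--426.

\bibitem[We]{We} A. Weinstein, The local structure of Poisson manifolds, {\it J. Differential Geom.} {\bf 18} (1983), 523--557.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, {\it J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

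\end{thebibliography}

\end{document}
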